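\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremDG}{Theorem \cite{DG}}

\title{\LARGE Global stability for the prion equation with size-dependent polymerization and fragmentation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

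\begin{abstract}
Global stability of the endemic equilibrium of the prion equation has been established for coefficients which allow a reduction to ODEs. We prove it for large classes of coefficients without such a reduction, when fragments are uniformly distributed and monomers are degraded at least as fast as polymers. The result covers all powerlaws $\tau(x)=\tau_0x^\nu$, $\beta(x)=\beta_0x^\gamma$ with $0\le\nu<1$ and $0<\gamma\le2$. For a linear fragmentation rate it covers general polymerization rates with $\tau(x)/x$ nonincreasing. The main tool is a comparison principle for the hazard rate of the size distribution, which traps the solution between two Perron profiles. The same tool gives convergence to a steady state when the growth speed is a decreasing function of the total mass.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B35, 35B40, 35B51, 35Q92, 45K05, 92D25

\section{Introduction}

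Consider polymers which lengthen, break in two and are cleared. Their density $u(t,x)\ge0$ at time $t$ and size $x>0$ obeys the growth-fragmentation equation
\begin{equation}\label{eq:lin}
\p_tu+V(t)\,\p_x\bigl(\tau(x)u\bigr)+\mu u=\F u,\qquad (\tau u)(t,0)=0 .
\end{equation}
Here $V(t)\tau(x)$ is the growth rate and $\mu>0$ is the clearance rate. A polymer of size $x$ breaks at rate $\beta(x)$, at a uniformly chosen point:
\[
\F u=Gu-\beta u,\qquad Gu(x):=2\int_x^\infty b(y)u(y)\,dy,\qquad b(x):=\frac{\beta(x)}x .
\]
The functions $\tau$ and $\beta$ are positive and $\mathcal C^1$ on $(0,\infty)$, and belong to one of two classes.
\begin{itemize}
\item[\bf(A)] $\beta$ is nondecreasing and unbounded, and $\beta(x)/x$ and $\tau(x)/\beta(x)$ are nonincreasing. Near $0$, $\tau$ is bounded and $1/\tau$ and $b$ are integrable. Finally $\liminf_{x\to\infty}x^p\tau(x)>0$ for some $p$.
\item[\bf(B)] $\tau(x)=\tau_0x^\nu$ and $\beta(x)=\beta_0x^\gamma$, with $0\le\nu<1$ and $0<\gamma\le2$.
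\end{itemize}
For the usual choice $\beta(x)=\beta_0x$, the only structural requirement in (A) is $x\tau'\le\tau$. It allows concave rates, decreasing rates, and bell-shaped rates such as $\sqrt x/(1+x^2)$. We call \emph{convex case} the part $\gamma>1$ of (B). In all other cases $b$ is nonincreasing.

We work in $X:=L^1((1+x^2)\,dx)$, with norm $\|\cdot\|$ and positive cone $X^+$. We write $\la\chi,u\ra=\int_0^\infty\chi u\,dx$ and
\[
P:=\la x,u\ra,\qquad T:=\la\tau,u\ra,\qquad q:=T/P .
\]
For a constant speed $W>0$, let $\Lambda(W)$ and $\U_W$ be the Perron eigenvalue and eigenvector of $u\mapsto-W(\tau u)'+\F u$, with $\int\U_W=1$. The function $\Lambda$ is continuous and strictly increasing, and $\Lambda(0^+)=0$ (Corollary~\ref{co:Lambda}).

\paragraph{Problem 1. The prion equation.}
In the nucleated polymerization model of \cite{Masel,Greer}, written without a minimal polymer size, $V$ is the quantity of monomers. They are produced at rate $\lambda>0$, degraded at rate $\delta$ and consumed by the polymers:
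\begin{equation}\label{eq:prion}
\left\{\begin{array}{l}
\dot V=\lambda-\delta V-V\displaystyle\int_0^\infty\tau(x)u(t,x)\,dx,\\[2mm]
\p_tu+V\p_x(\tau u)+\mu u=\F u .
\end{array}\right.
\end{equation}
For $\tau$ constant and $\beta$ linear, $V$ and the first two moments of $u$ solve a closed system of ODEs, and the long-time behavior is completely known \cite{Greer,Pruss,Engler}. Size-dependent polymerization rates were introduced in \cite{CL1,CL2} to account for experiments. The stability results of those works and of \cite{SW} concern the disease-free equilibrium. For general coefficients there can be several endemic equilibria \cite{CDG}.

Gabriel \cite{G12} singled out the stability of the endemic equilibrium, even at the linear level, as an open problem; it is recalled as such in \cite{CDP}. He later proved global stability for $\tau(x)=\tau_0x$, powerlaw $\beta$ and $\delta\ge\mu$, with self-similar kernels and a more general incidence \cite{G15}. That proof uses the change of variables of \cite{G12}, which is specific to linear growth and leads again to ODEs. We know of no published proof of global stability outside these two reducible situations. Our main result does not need any reduction.

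\begin{theorem}[Global stability]\label{th:prion}
Assume (A) or (B), and $\delta\ge\mu$. Equation~\eqref{eq:prion} has a global solution for every initial datum $(V_0,u_0)\in\R_+\times X^+$, and the following holds in $\R\times X$.
\begin{enumerate}
\item[(i)] If $\Lambda(\lambda/\delta)\le\mu$, every solution converges to $(\lambda/\delta,0)$.
\item[(ii)] If $\Lambda(\lambda/\delta)>\mu$, there is exactly one steady state with $u\neq0$, given by
\begin{equation}\label{eq:endemic}
\Lambda(V_\infty)=\mu,\qquad u_\infty=\frac{\lambda-\delta V_\infty}{\mu}\,\frac{\U_{V_\infty}}{\la x,\U_{V_\infty}\ra}.
\end{equation}
It is Lyapunov stable, and every solution with $u_0\ne0$ converges to it.
\end{enumerate}
\end{theorem}

There is no smallness assumption on the data or on the coupling. The condition $\delta\ge\mu$ is the same as in \cite{G15}. It describes the biological regime, in which the normal protein is renewed much faster than aggregates are cleared \cite{Masel}.

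\paragraph{Problem 2. Nonlinear drift term.}
Consider now
\begin{equation}\label{eq:drift}
\p_tu+f\Bigl(\int_0^\infty xu(t,x)\,dx\Bigr)\p_x(\tau u)+\mu u=\F u .
\end{equation}
For linear $\tau$, convergence to a steady state is proved in \cite{G12}. It is conjectured there for general coefficients, general $f$ and a general weight inside $f$. We prove it, in the classes (A) and (B), when the total mass slows down the growth.

\begin{theorem}[Convergence]\label{th:drift}
Assume (A) or (B). Let $f:\R_+\to(0,\infty)$ be continuous and strictly decreasing, with $\lim_{I\to\infty}\Lambda(f(I))<\mu$. Equation~\eqref{eq:drift} has a global solution for every $u_0\in X^+$. If $\Lambda(f(0))\le\mu$, every solution tends to $0$ in $X$. Otherwise there is a unique nonzero steady state. It is Lyapunov stable and attracts every nonzero solution.
\end{theorem}

\paragraph{Problem 3. Arbitrary growth speed.}
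Both theorems rest on a property of the linear equation~\eqref{eq:lin}. The \emph{hazard rate} of a size distribution $u$ is
\[
r(x):=\frac{u(x)}{\int_x^\infty u(y)\,dy},
\]
and $r_W$ denotes the hazard rate of $\U_W$. A solution of \eqref{eq:lin} defined for all $t\in\R$ is called \emph{confined} if it is nonnegative, $P(t)>0$ for all $t$, and
\[
\sup_t\frac{\|u(t)\|}{P(t)}<\infty,\qquad \lim_{\e\to0}\,\sup_t\frac1{P(t)}\int_0^\e u(t,x)\,dx=0 .
\]

\begin{theorem}[Trapping]\label{th:trap}
Assume (A) or (B), and let $V:\R\to[V_-,V_+]\subset(0,\infty)$ be continuous. Put $\theta=\frac{\gamma-1}{3-\gamma-\nu}$ in the convex case and $\theta=0$ otherwise, and
\[
K:=V_+/V_-,\qquad W_+:=K^\theta V_+,\qquad W_-:=K^{-\theta}V_- .
\]
Then the hazard rate of every confined solution of \eqref{eq:lin} satisfies
\[
r_{W_+}\le r(t,\cdot)\le r_{W_-}\qquad\text{for all }t\in\R .
\]
\end{theorem}

The theorem is used as follows. The mass solves $\dot P=(Vq-\mu)P$. Along a bounded orbit of the nonlinear problems defined for all times, $Vq\le\mu$ where $V$ is maximal and $Vq\ge\mu$ where $V$ is minimal. So $q$ has to vary at least by the factor $K$. Theorem~\ref{th:trap} makes this impossible unless $K=1$.

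The hazard rate order is a classical tool of reliability theory \cite{SS}. Bounding an output by static responses to extreme inputs is the principle of the small-gain theorems of \cite{AS}. The use of two coupled barriers for a system which is not monotone, as in our convex case, appears in \cite{ESS}. Monotonicity of the Perron eigenvalue with respect to a parameter was studied by probabilistic couplings in \cite{CCF}. To our knowledge, the comparison of hazard rates for \eqref{eq:lin} and the shape property of $\U_W$ on which it relies are new.

Section~\ref{sec:tools} gathers the tools. Section~\ref{sec:shape} studies the Perron profiles. Theorems~\ref{th:trap}, \ref{th:prion} and \ref{th:drift} are proved in Sections~\ref{sec:trap}, \ref{sec:prion} and \ref{sec:drift}.

\section{Technical Tools and General Method}\label{sec:tools}

From now on (A) or (B) is assumed. In both classes $\beta$ increases from $0$ to $\infty$, and $\tau(x)/x$ and $\beta(x)/x^2$ are nonincreasing. In particular $\tau\le C(1+x)$ and $\beta\le C\psi$, where $\psi(x):=1+x^2$. Moreover
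\begin{equation}\label{eq:sign}
\beta'(y)-2x\,b'(y)\ge0\qquad\text{for }0\le x\le y .
\end{equation}
Indeed this expression is affine in $x$, and equals $\beta'(y)\ge0$ at $x=0$ and $2b(y)-\beta'(y)\ge0$ at $x=y$.

\subsection{The Linear Equation: Solutions and Compactness}

The map $x\mapsto\xi=\int_0^x dz/\tau(z)$ is a bijection of $\R_+$. In the variable $\xi$, the transport part of \eqref{eq:lin} translates $\tau u$ to the right at speed $V$, with zero inflow. Let $\Phi(t,s)$ be the corresponding operator on $X$. A \emph{solution} of \eqref{eq:lin} on an interval $I$ is a function $u\in\mathcal C(I;X)$ with $\beta u\in L^1_{loc}(I;X)$ and
\begin{equation}\label{eq:mild}
u(t)=\Phi(t,s)u(s)+\int_s^t\Phi(t,\sigma)(\F u-\mu u)(\sigma)\,d\sigma\qquad(s\le t).
\end{equation}
This makes sense because $\|\F u\|\le3\|\beta u\|$. Solutions of \eqref{eq:prion} and \eqref{eq:drift} are nonnegative and are understood in the same way. If $\chi\in\mathcal C^1(\R_+)$ and $|\chi|+(1+x)|\chi'|\le C\psi$, then
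\[
\frac d{dt}\la\chi,u\ra=\la V\tau\chi'+\F^*\chi-\mu\chi,\,u\ra,\qquad \F^*\chi(x):=2b(x)\int_0^x\chi(y)\,dy-\beta(x)\chi(x).
\]
We have $\F^*1=\beta$, $\F^*x=0$ and $\F^*x^2=-\beta x^2/3$. In particular
\begin{equation}\label{eq:moments}
\dot P=VT-\mu P,\qquad \frac d{dt}\la1,u\ra=\la\beta-\mu,u\ra .
\end{equation}

\begin{lemma}\label{lm:linear}
Consider continuous speeds $V$ with values in a fixed interval $[0,\overline V]$.
\begin{enumerate}
\item[(i)] Each $u(s)\in X$ gives a unique solution $u(t)=\Sg(t,s)u(s)$, $t\ge s$. The operator $\Sg(t,s)$ is positive, and
\begin{equation}\label{eq:apriori}
\frac d{dt}\|u\|+\frac\mu2\|u\|+\frac14\|\beta u\|\le C\la x,|u|\ra .
\end{equation}
\item[(ii)] The solution depends continuously on $(V,u(s))$, locally uniformly in time.
\item[(iii)] Consider a family of nonnegative solutions on $[0,\infty)$, whose speeds may differ. If the initial data lie in a compact subset of $X$ and the masses $P(t)$ are uniformly bounded, then all the values $u(t)$ lie in a compact subset of $X$.
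\end{enumerate}
\end{lemma}

\begin{proof}
(i) A solution is absolutely continuous along almost every characteristic. So $|u|$ satisfies \eqref{eq:mild} with the source $\sgn(u)(\F u-\mu u)\le\F|u|-\mu|u|$. Since $\beta(0^+)=0$ and $\beta(\infty)=\infty$,
\[
V\tau\psi'+\F^*\psi+\tfrac14\beta\psi=2Vx\tau+\beta\bigl(\tfrac54-\tfrac{x^2}{12}\bigr)\le\tfrac\mu2+Cx .
\]
This gives \eqref{eq:apriori}, and uniqueness follows. If $u(s)$ has bounded support, the sizes remain bounded on bounded time intervals. Then $\beta$ may be replaced by $\min(\beta,k)$ with $k$ large, and the perturbation series for the positive bounded operator $k+\F$ gives a solution which depends positively on $u(s)$. General data are reached by density and \eqref{eq:apriori}.

(ii) For data with bounded support, the series converges uniformly in $V$ and each term is continuous in $V$. We conclude by density again.

(iii) By \eqref{eq:apriori} the values are bounded in $X$. For $a\ge1$ let $\psi_a=(x-a)_+^2$. Then $\F^*\psi_a\le-\beta(a)\psi_a/3$ and $V\tau\psi_a'\le C\psi$. Hence $\la\psi_a,u(t)\ra\le\la\psi_a,u(0)\ra+C/\beta(a)$, and $\int_a^\infty\psi u\to0$ uniformly as $a\to\infty$. It remains to prove compactness in $L^1(dx)$.

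The functions $Gu(t)$ are nonincreasing in $x$, and
\[
\int_0^\e Gu=2\bigl\la\beta\min(1,\e/x),u\bigr\ra,\qquad \int_a^\infty Gu\le2\int_a^\infty\beta u .
\]
These quantities are bounded and tend to $0$ uniformly as $\e\to0$ and $a\to\infty$. By Helly's theorem the $Gu(t)$ lie in a compact subset of $L^1$. Let $\Phi_\beta$ denote transport with absorption at rate $\mu+\beta$. For $t_0>0$ and $s=\max(0,t-t_0)$,
\[
u(t)=\Phi_\beta(t,s)u(s)+\int_s^t\Phi_\beta(t,\sigma)Gu(\sigma)\,d\sigma .
\]
The contractions $\Phi_\beta(t,\sigma)$ with $t-\sigma\le t_0$ send a compact subset of $L^1$ into a common compact set. For a single function in $\mathcal C_c(0,\infty)$ this is the Arzel\`a--Ascoli theorem, and the general case follows by density. So the integral stays in a compact set, and so does the first term when $s=0$. When $s>0$ the first term has norm at most $Ce^{-\mu t_0}$. As $t_0$ is arbitrary, the set of values is totally bounded.
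\end{proof}

\subsection{Eigenvectors and Hazard Rates}

We use Theorem~1 and Lemma~1 of \cite{DG}, specialized to our kernel.

\begin{theoremDG}
Let $\tau$ and $\beta$ be continuous and positive on $(0,\infty)$, and bounded above and below by powers of $x$ at infinity. Assume that $\tau$ is bounded near $0$, that $x/\tau$ and $\beta/\tau$ are integrable near $0$, and that $x\beta/\tau\to\infty$ at infinity. Then for each $W>0$ the Perron problem
\begin{equation}\label{eq:eigen}
W(\tau\U)'+\Lambda\U=\F\U,\qquad (\tau\U)(0)=0,\qquad \U\ge0,\qquad\int\U=1
\end{equation}
has a unique solution. It satisfies $\Lambda>0$, $\U>0$, $\tau\U\le Cx$, and $x^\alpha\tau\U\in W^{1,1}(\R_+)$ for all $\alpha\ge0$.
\end{theoremDG}

The assumptions hold in (A) and (B). All moments of $\U_W$ are finite, and $e^{(\Lambda(W)-\mu)t}\U_W$ is a confined solution of \eqref{eq:lin} with $V\equiv W$. Let $q_W$ be the value of $q$ for $\U_W$. Testing \eqref{eq:eigen} against $1$ and $x$ gives
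\begin{equation}\label{eq:Lambda}
\Lambda(W)=\la\beta,\U_W\ra=Wq_W .
\end{equation}
In class (B), uniqueness gives the scaling law
\begin{equation}\label{eq:scaling}
\U_W(x)=L^{-1}\U_1(x/L),\qquad\Lambda(W)=L^\gamma\Lambda(1),\qquad L=W^{1/(\gamma+1-\nu)} .
\end{equation}

Let $r$ be locally integrable on $[0,\infty)$, with $r\ge r_W$ for some $W$. It is the hazard rate of a probability density. The mean of a function $\chi$ over the sizes larger than $x$ is
\begin{equation}\label{eq:E}
\E^r_x[\chi]=\chi(x)+\int_x^\infty\chi'(y)\,e^{-\int_x^yr}\,dy .
\end{equation}
If $\chi$ is nondecreasing, this mean decreases when $r$ increases. We set
\[
A^r(x):=\E^r_x[b],\qquad B^r(x):=\E_x^r[\beta],\qquad D^r(x):=B^r(x)-2xA^r(x)+\beta(x),
\]
and drop the superscript when there is no ambiguity. By \eqref{eq:sign}, the function $y\mapsto\beta(y)-2xb(y)+\beta(x)$ is nonnegative for $y\ge x$. Hence $D\ge0$. From $A'=r(A-b)$ and $B'=r(B-\beta)$ we get
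\begin{equation}\label{eq:derivative}
(2xA-B)'=2A-rD .
\end{equation}
Put $R_W:=\tau r_W$, so that $R_W(0^+)=0$. We have $\int_x^\infty\F u=\int_x^\infty(\beta(y)-2xb(y))u(y)\,dy$. Integrating \eqref{eq:eigen} over $(x,\infty)$ therefore gives, with $r=r_W$,
\begin{equation}\label{eq:steady}
WR_W=\Lambda(W)+2xA-B,\qquad WR_W'=2A-r_WD .
\end{equation}

The next lemma explains why the hazard rate controls $q$.

\begin{lemma}\label{lm:q}
Let $u_1,u_2\in X$ be positive, with hazard rates $r_1\ge r_2$. Then $q_1\ge q_2$. If $\tau(x)/x$ is strictly decreasing, equality implies $r_1=r_2$ a.e.
\end{lemma}

\begin{proof}
Normalize $\int u_i=1$ and let $N_i(x)=\int_x^\infty u_i$. The ratio $\varphi=N_1/N_2$ is nonincreasing, and $u_1=\varphi u_2-\varphi'N_2$. Put $\zeta=\tau-q_2x$ and $Z(x)=\int_x^\infty\zeta u_2$. Since $Z(0)=0$,
\[
\la\zeta,u_1\ra=\int_0^\infty(-\varphi')(\zeta N_2-Z)\,dx .
\]
The function $\zeta(x)/x$ is nonincreasing, so $Z\le0$. Thus $\zeta N_2-Z\ge0$ where $\zeta\ge0$. If $\zeta(x)<0$, then $\zeta(y)\le y\zeta(x)/x<\zeta(x)$ for $y>x$, and $\zeta N_2-Z>0$ at $x$. Hence $\la\zeta,u_1\ra\ge0$. If $\tau(x)/x$ is strictly decreasing, then $\zeta N_2-Z>0$ on $(0,\infty)$, and equality forces $\varphi'=0$.
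\end{proof}

\subsection{Duality: Uniqueness of the Confined Profile}

Let $\Q$ be the cone of nonnegative nondecreasing functions $\chi$ such that $\chi(x)/x$ is nonincreasing. Its elements are locally Lipschitz on $(0,\infty)$ and satisfy
\begin{equation}\label{eq:harnack}
\chi(1)\min(1,x)\le\chi(x)\le\chi(1)\max(1,x).
\end{equation}

\begin{lemma}\label{lm:dual}
For $s\le t$ there is $m_{s,t}\in\Q$ such that $\la x,\Sg(t,s)u\ra=\la m_{s,t},u\ra$ for all $u\in X$. It is nondecreasing with respect to $V$. For each $W>0$ there are $c,C>0$ such that nonnegative solutions satisfy
\begin{align}
P(t)&\ge c\,e^{(\Lambda(W)-\mu)(t-s)}\la\min(1,x),u(s)\ra&&\text{if $V\ge W$ on }[s,t],\label{eq:below}\\
P(t)&\le C\,e^{(\Lambda(W)-\mu)(t-s)}\|u(s)\|&&\text{if $V\le W$ on }[s,t].\label{eq:above}
\end{align}
\end{lemma}

\begin{proof}
To determine $m_{s,t}$ on a bounded set of sizes, we may again replace $\beta$ by $\min(\beta,k)$. This keeps the monotonicity of $\beta$ and of $\beta/x^2$. Up to a positive factor, $m_{s,t}$ is then the sum of the dual perturbation series. Its terms are obtained from the function $x$ by time integration and by two operations which preserve the pointwise order.

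The first operation is composition with the flow of $\dot x=V\tau(x)$. The flow maps belong to $\Q$ because $\tau(x)/x$ is nonincreasing. So this operation preserves $\Q$, and on $\Q$ it is nondecreasing in $V$.

The second is $\chi\mapsto\widetilde\chi=k\chi+\F^*\chi$. For $\chi\in\Q$, let $d\chi$ include the atom $\chi(0^+)$ at $0$. Then
\begin{align*}
\widetilde\chi\,'&=(k-\beta)\chi'+\int_{[0,x]}\bigl(\beta'(x)-2yb'(x)\bigr)\,d\chi(y)\ge0,\\
\Bigl(\frac{\widetilde\chi}x\Bigr)'&=(k-\beta)\Bigl(\frac\chi x\Bigr)'+\Bigl(\frac\beta{x^2}\Bigr)'\Bigl(2\int_0^x\chi-x\chi\Bigr)\le0,
\end{align*}
by \eqref{eq:sign} and $2\int_0^x\chi\ge x\chi$. So $\widetilde\chi\in\Q$, and the first two assertions follow.

For $V\equiv W$ we have $\la m_{s,t},\U_W\ra=e^{(\Lambda(W)-\mu)(t-s)}\la x,\U_W\ra$. By \eqref{eq:harnack}, $m_{s,t}(1)$ is comparable to this exponential. Then \eqref{eq:harnack} and the monotonicity in $V$ give \eqref{eq:below} and \eqref{eq:above}.
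\end{proof}

The following proof uses the dissipation of a weighted $L^1$ norm, as in the General Relative Entropy method \cite{MMP}.

\begin{proposition}\label{pr:unique}
Two confined solutions $u,\widetilde u$ with the same bounded speed satisfy $u(t)/P(t)=\widetilde u(t)/\widetilde P(t)$ for all $t$.
\end{proposition}

\begin{proof}
Fix $t$, normalize $P(t)=\widetilde P(t)=1$, and write $m_s=m_{s,t}$ for $s\le t$. All constants below are independent of $s$. We have $\la m_s,u(s)\ra=1$. The Cauchy--Schwarz inequality gives $P^2\le\la\min(1,x),u\ra\|u\|$, and the same holds for $\widetilde u$. By confinement and \eqref{eq:harnack},
\begin{equation}\label{eq:mP}
m_s(1)\bigl(P(s)+\widetilde P(s)\bigr)\le C .
\end{equation}
Let $w=u-\widetilde u$, and suppose that $d:=\la x,w_+(t)\ra=\la x,w_-(t)\ra>0$. By positivity of $\Sg$ we have $\la m_s,w_\pm(s)\ra\ge d$. By \eqref{eq:mP} and confinement, there are $0<x_1<1<x_2$ such that the sizes outside $[x_1,x_2]$ contribute at most $d/2$ to $\la m_s,u(s)+\widetilde u(s)\ra$. Hence $m_s(1)\int_{x_1}^{x_2}w_\pm(s)\ge d/(2x_2)$, and
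\[
m_s(1)\,Gw_\pm(s)\ge c>0\qquad\text{on }(0,x_1).
\]
The function $|w|$ solves \eqref{eq:lin} with the additional source $-h$, where
\[
h=G|w|-\sgn(w)Gw\ge2\min(Gw_+,Gw_-).
\]
Thus $\la m_s,h(s)\ra\ge c\,x_1^2$ by \eqref{eq:harnack}. Variation of constants gives
\[
\la x,|w(t)|\ra+\int_s^t\la m_\sigma,h(\sigma)\ra\,d\sigma=\la m_s,|w(s)|\ra\le2,
\]
which is absurd as $s\to-\infty$. So $w(t)=0$.
\end{proof}

\section{Perron Profiles: Increasing Hazard Rate}\label{sec:shape}

The following property allows $R_W$ to serve as a barrier for speeds other than $W$.

\begin{proposition}\label{pr:shape}
For every $W>0$, the function $R_W$ is nondecreasing.
\end{proposition}

We write $\Lambda,\U,R,r$ for $\Lambda(W),\U_W,R_W,r_W$.

\begin{proof}[Proof in class (A)]
Fix $x>0$. By \eqref{eq:steady} we must show that $rD\le2A$, and we may assume $D>0$. Since $\beta$ is nondecreasing, $\beta(x)\le B$ and $\Lambda=\la\beta,\U\ra\le B$. Therefore
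\[
WR\le2xA,\qquad D\le2(B-xA),\qquad WR+D=\Lambda+\beta .
\]
The harmonic mean is increasing in each argument, so
\begin{equation}\label{eq:harmonic}
WRD=\frac{\Lambda+\beta}{(WR)^{-1}+D^{-1}}\le 2xA\,\frac{(\Lambda+\beta)(B-xA)}B .
\end{equation}
Now test \eqref{eq:eigen} against $y\mapsto(y-x)_+$, whose image by $\F^*$ is $-xb(y)(y-x)_+$. We obtain
\[
W\E_x^r[\tau]=\Lambda\,\E_x^r[y-x]+x(B-xA).
\]
Since $\tau/\beta$ is nonincreasing, $\E_x^r[\tau]\le\tau B/\beta$. Since $b$ is nonincreasing, $B-xA=\E_x^r[b(y)(y-x)]\le b(x)\E_x^r[y-x]$. Hence
\[
W\tau\ge x\,\frac{(\Lambda+\beta)(B-xA)}B .
\]
Together with \eqref{eq:harmonic} this gives $RD\le2A\tau$, as required.
\end{proof}

\begin{proof}[Proof in class (B)]
The case $\nu=0$, $\gamma\le1$ belongs to (A), so we assume $\nu>0$ or $\gamma>1$. We show that $\tau\U$ is a log-concave function $F(\xi)$ of $\xi=\int_0^xdz/\tau$. This suffices, because $1/R=\int_0^\infty F(\xi+\xi')/F(\xi)\,d\xi'$.

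\medskip\noindent{\bf First step: a planar system.}
Let $s=\ln x$, and let a dot denote $d/ds$. Set
\[
g=\frac{W\tau}x,\qquad\omega=\frac{G\U}{\U},\qquad z=\frac\beta\omega,\qquad\sigma=\omega-\Lambda-\beta .
\]
By \eqref{eq:eigen}, $\sigma=W\,d(\ln F)/d\xi$. So we must prove that $\sigma$ decreases. The logarithmic derivatives in $s$ of $g$, $\beta$, $\U$ and $G\U$ are $\nu-1$, $\gamma$, $\sigma/g-\nu$ and $-2z$. Define
\begin{gather*}
H(s,z):=\beta\Bigl(\frac1z-1\Bigr)+g\bigl((2+\gamma)z-\nu\bigr),\qquad h(s):=H(s,z(s))-\Lambda,\\
Q(z):=\gamma(2+\gamma)z(1-z)-(1-\nu)\bigl((2+\gamma)z-\nu\bigr).
\end{gather*}
Then $h=\sigma+g((2+\gamma)z-\nu)$, and differentiation gives
\begin{equation}\label{eq:planar}
\dot\sigma=-\frac\omega g\,h,\qquad\frac{\dot z}z=\gamma(1-z)+\frac hg,\qquad\dot h=\Bigl((2+\gamma)z-\frac\omega g\Bigr)h+gQ(z).
\end{equation}
Our goal is now $h>0$. The quadratic $Q$ has a unique positive root $z_c$, and $\frac\nu{2+\gamma}<z_c<1$. It is positive on $(0,z_c)$ and negative on $(z_c,\infty)$.

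The bound $\tau\U\le Cx$ shows that $\U(0^+)=0$ and $0<G\U(0^+)<\infty$. Hence $W\tau\U\sim G\U(0^+)x$ as $x\to0$. So, as $s\to-\infty$,
\[
\omega/g\to1,\qquad z\to0,\qquad h/g\to1-\nu>0 .
\]
On the other hand $z$ is unbounded as $s\to+\infty$, because $G\U$ decays faster than any power of $x$. Let $s_0$ be the first point where $z=z_c$. The last equation of \eqref{eq:planar} gives $h>0$ on $(-\infty,s_0]$.

\medskip\noindent{\bf Second step: $H(s,z_c)>\Lambda$ for all $s\ge s_0$.}
The function $H(s,\cdot)$ is minimal at $\bar z(s)=\bigl(\beta/((2+\gamma)g)\bigr)^{1/2}$, which increases from $0$ to $\infty$. At this point $\p_sH=gQ(\bar z)$. Let $\bar s$ be defined by $\bar z(\bar s)=z_c$. Then $H(s,\bar z(s))$ is increasing for $s<\bar s$, and the convex function $H(\cdot,z_c)$ is minimal at $\bar s$.

If $s_0\ge\bar s$, then $H(s,z_c)\ge H(s_0,z_c)>\Lambda$ for $s\ge s_0$. If $s_0<\bar s$, then $z(s_0)>\bar z(s_0)$, whereas $z=(2+\gamma)\bar z^2g/\omega<\bar z$ near $-\infty$. So $z(s_1)=\bar z(s_1)$ for some $s_1<s_0$. Since $h(s_1)>0$,
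\[
\Lambda<H(s_1,\bar z(s_1))<H(\bar s,z_c)=\min_sH(s,z_c).
\]

\noindent{\bf Third step: conclusion.}
By the second step and \eqref{eq:planar}, $\dot z>0$ at every $s\ge s_0$ where $z=z_c$. Thus $z>z_c$ and $Q(z)<0$ on $(s_0,\infty)$. If $h\le0$ at some point of this interval, then $h<0$ from there on, so $\sigma$ is bounded below near $+\infty$. Then $z=\beta/(\sigma+\Lambda+\beta)$ is bounded, a contradiction. Hence $h>0$ everywhere.
\end{proof}

\section{Arbitrary Growth Speed: Trapping between Two Profiles}\label{sec:trap}

For a solution of \eqref{eq:lin}, the function $R=\tau r$ formally solves
\[
\p_tR+V\tau\,\p_xR=2\tau A-DR,\qquad R(t,0)=0 .
\]
We use this equation to construct one confined solution between two barriers. Proposition~\ref{pr:unique} then transfers the bounds to all confined solutions.

\begin{proposition}\label{pr:barrier}
Let $V:\R\to[V_-,V_+]\subset(0,\infty)$ be continuous. Let $R^\flat=R_W$ for some $W>0$, and let $R^\sharp\ge R^\flat$ be nondecreasing and $\mathcal C^1$ on $(0,\infty)$, with $R^\sharp(0^+)=0$. Put $r^\flat=R^\flat/\tau$ and $r^\sharp=R^\sharp/\tau$. Assume that every measurable $r$ with $r^\flat\le r\le r^\sharp$ satisfies
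\begin{equation}\label{eq:barrier}
V_+(R^\flat)'\le2A^r-r^\flat D^r,\qquad V_-(R^\sharp)'\ge2A^r-r^\sharp D^r .
\end{equation}
Then the hazard rate of every confined solution lies between $r^\flat$ and $r^\sharp$.
\end{proposition}

\begin{proof}
\noindent{\bf First step: a fixed point.}
Let $\mathcal D$ be the set of continuous functions $\Theta$ on $\R\times[0,\infty)$ of the form $\Theta(t,x)=\int_0^xr(t,y)\,dy$ with $r^\flat\le r\le r^\sharp$. It is convex and closed for locally uniform convergence. Given $\Theta\in\mathcal D$, define $A$, $B$, $D$ from $r(t,\cdot)$. By \eqref{eq:E} they are continuous on $\R\times(0,\infty)$ and depend continuously on $\Theta$. Moreover $0\le D\le B^{r^\flat}+\beta$, which is locally bounded on $[0,\infty)$. We also have $A\le b$ if $b$ is nonincreasing, and $A\le A^{r^\flat}$ in the convex case. Both bounds are locally integrable on $[0,\infty)$.

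Every characteristic $\dot x=V\tau(x)$ leaves $x=0$ at a finite time. Along each of them, solve the linear equation
\begin{equation}\label{eq:Rhat}
\frac{d\widehat R}{dt}=2\tau A-D\widehat R,\qquad\widehat R=0\ \text{ at }x=0 .
\end{equation}
By dominated convergence, $\widehat R$ is continuous and depends continuously on $\Theta$. Since the barriers are nondecreasing, \eqref{eq:barrier} says that $R^\flat$ is a subsolution and $R^\sharp$ a supersolution of \eqref{eq:Rhat}. So $R^\flat\le\widehat R\le R^\sharp$, and $\widehat\Theta:=\int_0^x\widehat R/\tau$ belongs to $\mathcal D$. Integrating \eqref{eq:Rhat} in the variable $\xi$ gives
\begin{equation}\label{eq:Theta}
\p_t\widehat\Theta=-V\widehat R+\int_0^x\Bigl(2A-\frac{\widehat R}\tau D\Bigr)dy .
\end{equation}
The right-hand side is locally bounded, uniformly on $\mathcal D$. Hence the continuous map $\Theta\mapsto\widehat\Theta$ has relatively compact range. It has a fixed point $\Theta$ by the Schauder--Tychonoff theorem.

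\medskip\noindent{\bf Second step: the associated solution.}
At the fixed point, $r=\widehat R/\tau$. As $x\to0$ we have $xA\to0$ by dominated convergence. So \eqref{eq:derivative} and \eqref{eq:Theta} give
\[
\p_t\Theta=-V\tau r+2xA-B+B(t,0).
\]
Let $n>0$ solve $\dot n=(B(t,0)-\mu)n$, and put $N=ne^{-\Theta}$ and $u=-\p_xN=rN$. Then
\[
\p_tN+V\tau\,\p_xN=\int_x^\infty(\F u-\mu u)\,dy,\qquad \frac d{dt}N(t,0)=\int_0^\infty(\F u-\mu u)\,dy .
\]
Integrating along characteristics and differentiating in $x$ yields \eqref{eq:mild}. The bounds
\[
e^{-\int_0^xr^\sharp}\le N/n\le e^{-\int_0^xr^\flat}
\]
control all the moments of $u/n$, bound $P/n$ from below, and make $\int_0^\e u/n$ uniformly small. Thus $u\in\mathcal C(\R;X)$, $\beta u\in L^1_{loc}(\R;X)$, and $u$ is confined. By Proposition~\ref{pr:unique}, every confined solution has the same hazard rate as $u$.
\end{proof}

To check \eqref{eq:barrier} we write, for $\rho>0$,
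\begin{equation}\label{eq:Xi}
2A^r(x)-\rho D^r(x)=\E^r_x[\Xi],\qquad\Xi(y):=2(1+\rho x)b(y)-\rho\beta(y)-\rho\beta(x).
\end{equation}
If $b$ is nonincreasing, so is $\Xi$. In that case the quantity \eqref{eq:Xi} is nondecreasing in $r$, for fixed $\rho$.

\begin{corollary}\label{co:Lambda}
If $W_1<W_2$, then $r_{W_1}\ge r_{W_2}$. The function $\Lambda$ is continuous and strictly increasing, and $\Lambda(0^+)=0$.
\end{corollary}

\begin{proof}
In class (B), $xr_1(x)=R_1(x)\,x/\tau(x)$ is nondecreasing, and everything follows from \eqref{eq:scaling}.

In class (A), apply Proposition~\ref{pr:barrier} with $V\equiv W_1$, $R^\flat=R_{W_2}$ and $R^\sharp=\frac2{W_1}\int_0^xb$. Since $A\le b$ and $D\ge0$, the second inequality of \eqref{eq:barrier} holds, and \eqref{eq:steady} gives $R^\flat\le R^\sharp$. The first inequality follows from $W_1R_{W_2}'\le W_2R_{W_2}'$, from \eqref{eq:steady} and from the monotonicity of \eqref{eq:Xi}. Hence $r_{W_1}\ge r_{W_2}$.

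Let $N_i(x)=\int_x^\infty\U_{W_i}$. Then $N_1/N_2$ is nonincreasing from $1$, and $\Lambda(W_i)=\int\beta'N_i$ by \eqref{eq:Lambda}. So $\Lambda(W_1)\le\Lambda(W_2)$. Equality would force $N_1=N_2$ at arbitrarily large sizes, hence everywhere, and this contradicts $\Lambda(W_i)=W_iq_{W_i}$. By Lemma~\ref{lm:q}, $\Lambda(W)/W$ is nonincreasing, so $\Lambda$ is continuous. Finally, testing \eqref{eq:eigen} against $1+kx^2$ with $k\ge1$ gives $\Lambda(W)\le CkW+\beta(\sqrt{3/k})$. Hence $\Lambda(0^+)=0$.
\end{proof}

In the convex case $\Xi$ is not monotone. The next lemma measures the resulting loss.

\begin{lemma}\label{lm:convex}
In the convex case, let $W_1\le W_2$, $L=(W_2/W_1)^{1/(\gamma+1-\nu)}$ and $r_{W_2}\le r\le r_{W_1}$. Then
\[
2A^r-r_{W_2}D^r\ge L^{1-\gamma}\,W_2R_{W_2}',\qquad 2A^r-r_{W_1}D^r\le L^{\gamma-1}\,W_1R_{W_1}' .
\]
\end{lemma}

\begin{proof}
Fix $x>0$ and $i\in\{1,2\}$, and take $\rho=r_{W_i}(x)$ in \eqref{eq:Xi}. Write $\E$, $\E^1$, $\E^2$ for the means \eqref{eq:E} associated with $r$, $r_{W_1}$, $r_{W_2}$. By \eqref{eq:steady} and Proposition~\ref{pr:shape}, $\E^i[\Xi]=W_iR_{W_i}'(x)\ge0$.

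\medskip\noindent{\bf First step: truncation of $\Xi$.}
The derivative $\Xi'(y)=\beta_0y^{\gamma-2}\bigl(2(\gamma-1)(1+\rho x)-\gamma\rho y\bigr)$ changes sign once on $(0,\infty)$, from positive to negative. For $y\ge x$ put
\[
N(y)=e^{-\int_x^yr_{W_i}},\qquad\varphi(y)=\frac{e^{-\int_x^yr}}{N(y)},\qquad I(y)=\int_y^\infty\Xi'N,
\]
and let $y_0$ be the smallest $y\ge x$ with $I(y)\le0$. Then $\Xi'\ge0$ on $(x,y_0)$ and $I\le0$ on $[y_0,\infty)$. By Fubini's theorem,
\[
\int_{y_0}^\infty\Xi'N\varphi=\varphi(y_0)I(y_0)+\int_{y_0}^\infty\varphi'I .
\]
The last integral is nonnegative for $i=2$, since $\varphi$ is then nonincreasing. It is nonpositive for $i=1$.

If $y_0=x$, we get $\E[\Xi]\ge\E^2[\Xi]$ for $i=2$ and $\E[\Xi]\le\E^1[\Xi]$ for $i=1$, and we are done. Otherwise $I(y_0)=0$. Define $\widetilde\Xi$ on $(0,\infty)$ as $\Xi$ on $[x,y_0]$, extended by constants on both sides. Then $\E^i[\Xi]=\E^i[\widetilde\Xi]$, and
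\begin{equation}\label{eq:trunc}
\E[\Xi]\ge\E[\widetilde\Xi]\quad\text{for }i=2,\qquad\E[\Xi]\le\E[\widetilde\Xi]\quad\text{for }i=1 .
\end{equation}

\noindent{\bf Second step: dilation.}
The function $\widetilde\Xi$ is nondecreasing, and positive because $\Xi(x)=2b(x)$. Since $\gamma\le2$, we have for $y\ge x$
\[
\frac d{dy}\bigl(y^{1-\gamma}\Xi(y)\bigr)=-\rho\beta_0\bigl(1-(\gamma-1)(x/y)^\gamma\bigr)\le0 .
\]
Hence $\widetilde\Xi(y/L)\ge L^{1-\gamma}\widetilde\Xi(y)$ for all $y>0$. Let $N_j(y)=\int_y^\infty\U_{W_j}$. By \eqref{eq:scaling},
\[
\frac{N_1(y)}{N_1(x)}=\frac{N_2(Ly)}{N_2(Lx)}\ge\frac{N_2(Ly)}{N_2(x)}\qquad(y\ge x).
\]
So the size under $\E^1$ stochastically dominates $1/L$ times the size under $\E^2$. It follows that
\[
L^{1-\gamma}\E^2[\widetilde\Xi]\le\E^1[\widetilde\Xi]\le\E[\widetilde\Xi]\le\E^2[\widetilde\Xi]\le L^{\gamma-1}\E^1[\widetilde\Xi].
\]
With \eqref{eq:trunc}, this proves both inequalities.
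\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trap}]
Take $R^\flat=R_{W_+}$ and $R^\sharp=R_{W_-}$. They are ordered by Corollary~\ref{co:Lambda} and nondecreasing by Proposition~\ref{pr:shape}. If $b$ is nonincreasing, then $W_\pm=V_\pm$, and \eqref{eq:barrier} follows from \eqref{eq:steady} and the monotonicity of \eqref{eq:Xi}. In the convex case
\begin{equation}\label{eq:L}
L=(W_+/W_-)^{1/(\gamma+1-\nu)}=K^{1/(3-\gamma-\nu)},
\end{equation}
so $L^{\gamma-1}=K^\theta$. Thus $L^{1-\gamma}W_+=V_+$ and $L^{\gamma-1}W_-=V_-$, and Lemma~\ref{lm:convex} gives exactly \eqref{eq:barrier}. Proposition~\ref{pr:barrier} concludes the proof.
\end{proof}

We record the consequence needed for the nonlinear problems.

\begin{corollary}\label{co:gain}
Let $0<V_-<V_+$. Let $u^+$ and $u^-$ be confined solutions for two continuous speeds with values in $[V_-,V_+]$, and assume that the speed of $u^+$ equals $V_+$ at $t=0$. Then
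\[
V_+\,q^+(0)>V_-\,q^-(0).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{th:trap} and Lemma~\ref{lm:q} give $q^+(0)\ge q_{W_+}$ and $q^-(0)\le q_{W_-}$. If $b$ is nonincreasing, the claim follows from $\Lambda(V_+)>\Lambda(V_-)$. In the convex case, \eqref{eq:Lambda}, \eqref{eq:scaling} and \eqref{eq:L} give
\[
\frac{q_{W_-}}{q_{W_+}}=L^{1-\nu}=K^{\frac{1-\nu}{3-\gamma-\nu}} .
\]
This is less than $K$ if $\gamma<2$, and equal to $K$ if $\gamma=2$. So it remains to exclude $q^+(0)=q_{W_+}$.

In that event $u^+(0)$ is a multiple of $\U_{W_+}$, by Lemma~\ref{lm:q}. The mean size $\ell(t)=P^+(t)/\la1,u^+(t)\ra$ is then maximal at $t=0$, because the hazard rate is at least $r_{W_+}$ at all times. But \eqref{eq:moments} and \eqref{eq:Lambda} give
\[
\frac{\dot\ell(0)}{\ell(0)}=V_+q_{W_+}-\Lambda(W_+)=(V_+-W_+)q_{W_+}<0,
\]
a contradiction.
\end{proof}

\section{The Prion Equation: Global Stability}\label{sec:prion}

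We use the following compactness property several times. Consider a sequence of solutions of \eqref{eq:prion} with $V$ uniformly bounded and $u$ in a fixed compact set $\K\subset X$, defined on intervals which exhaust an interval $I$. The functions $V$ are uniformly Lipschitz. By Lemma~\ref{lm:linear}(ii) and a diagonal argument, a subsequence converges locally uniformly on $I$ to a solution with $u$ in $\K$.

\begin{proposition}\label{pr:liouville}
Assume $\delta\ge\mu$. Let $(V,u)$ solve \eqref{eq:prion} on $\R$, with $V$ bounded, $u(\R)$ relatively compact in $X$ and $\inf P>0$. Then $\Lambda(\lambda/\delta)>\mu$, and $(V,u)$ is the steady state \eqref{eq:endemic}.
\end{proposition}

\begin{proof}
Let $V_+=\sup V$ and $V_-=\inf V$. The equation for $V$ gives $V_-\ge\lambda/(\delta+\sup T)>0$. Taking limits of time translates, we obtain solutions $(V^\pm,u^\pm)$ on $\R$ with $V_-\le V^\pm\le V_+$ and $V^\pm(0)=V_\pm$. Both $u^+$ and $u^-$ are confined, by compactness and the lower bound on $P$.

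For each of these solutions, $Y=V+P$ is bounded and solves
\[
\dot Y=\lambda-(\delta-\mu)V-\mu Y .
\]
Since $\delta\ge\mu$, it follows that
\[
\lambda-(\delta-\mu)V_+\le\mu Y\le\lambda-(\delta-\mu)V_-\qquad\text{on }\R .
\]
At $t=0$ this gives $\mu P^+\ge\lambda-\delta V_+$ and $\mu P^-\le\lambda-\delta V_-$. Also $\dot V^\pm(0)=0$, which means $\lambda-\delta V_\pm=V_\pm q^\pm(0)P^\pm(0)$. Hence
\begin{equation}\label{eq:extreme}
V_+\,q^+(0)\le\mu\le V_-\,q^-(0).
\end{equation}
By Corollary~\ref{co:gain}, $V_+=V_-$, so $V$ is constant. By Proposition~\ref{pr:unique}, $u(t)$ is then a multiple of $\U_V$, and $\dot P=(\Lambda(V)-\mu)P$. As $P$ is bounded on $\R$, we get $\Lambda(V)=\mu$ and $P$ is constant. Finally $\dot Y=0$ gives $\lambda-\delta V=\mu P>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prion}]
\noindent{\bf First step: existence and bounds.}
Put $\overline V=\max(V_0,\lambda/\delta)$. To a continuous $V:[0,t_1]\to[0,\overline V]$ associate the solution $u$ of \eqref{eq:lin}, and then the solution of $\frac d{dt}\widehat V=\lambda-(\delta+T)\widehat V$ with $\widehat V(0)=V_0$. By Lemma~\ref{lm:linear}, the map $V\mapsto\widehat V$ is continuous, and its values are uniformly Lipschitz functions with range in $[0,\overline V]$. Schauder's theorem gives a solution on $[0,t_1]$, and we iterate.

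Every solution satisfies $\frac d{dt}(V+P)\le\lambda-\mu(V+P)$. By Lemma~\ref{lm:linear}(iii), solutions with data in a compact set stay in a compact set. If $\Lambda(\lambda/\delta)>\mu$, then \eqref{eq:endemic} defines a steady state by Corollary~\ref{co:Lambda}. Proposition~\ref{pr:liouville} shows that there is no other one with $u\ne0$.

\medskip\noindent{\bf Second step: persistence and convergence in case (ii).}
Let $u_0\ne0$, and let $\K\subset X^+$ be a compact set containing the orbit. Since $\dot P\ge-\mu P$, the mass stays positive. Choose $W<\lambda/\delta$ with $\Lambda(W)>\mu$. By compactness there is $\e>0$ such that $\lambda-(\delta+T)W\ge\e$ whenever $u\in\K$ and $P\le\e$.

No solution with values in $\K$ can satisfy $0<P\le\e$ on a half-line $[s,\infty)$. Indeed it would eventually satisfy $V\ge W$, and \eqref{eq:below} would give $P\to\infty$. Therefore, if $\liminf P=0$, there are times $s_n<t_n$ with
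\[
P(s_n)=\e,\qquad P\le\e\ \text{ on }[s_n,t_n],\qquad P(t_n)\to0 .
\]
Since $\dot P\ge-\mu P$, we have $t_n-s_n\to\infty$. A limit of the translates by $s_n$ is then a solution of the kind just excluded. So $\liminf P>0$.

Now every limit of translates by times $t_n\to\infty$ satisfies the assumptions of Proposition~\ref{pr:liouville}. Hence $(V(t),u(t))\to(V_\infty,u_\infty)$.

\medskip\noindent{\bf Third step: stability in case (ii).}
Suppose that stability fails. Then for some $\e<\la x,u_\infty\ra$ there are solutions $(V_n,u_n)$ whose data tend to $(V_\infty,u_\infty)$, and which first reach the distance $\e$ from this point at times $t_n$. They stay in a common compact set. Take a limit of their translates by $t_n$, along a subsequence on which $t_n$ converges in $[0,\infty]$.

If $t_n\to\infty$, the limit is defined on $\R$. Otherwise it starts from $(V_\infty,u_\infty)$ at a finite time, and we extend it to $\R$ by this constant value. In both cases it is within distance $\e$ of the steady state for $t\le0$, so $P$ is bounded below there. By the second step, $P$ is also bounded below for $t\ge0$. By Proposition~\ref{pr:liouville} the limit is the steady state. This is absurd, since it is at distance $\e$ from it at $t=0$.

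\medskip\noindent{\bf Fourth step: case (i).}
If $\liminf P>0$, a limit of translates contradicts Proposition~\ref{pr:liouville}. So $\liminf P=0$, and $\liminf\|u\|=0$ by compactness. If $V\le\lambda/\delta$ at some time, this remains true afterwards, and \eqref{eq:above} with $W=\lambda/\delta$ gives $P\to0$. If $V>\lambda/\delta$ at all times, then $\dot V\le-VT$. So $VT$ is integrable, and \eqref{eq:moments} gives $P\to0$ again. Then $\|u\|\to0$ by \eqref{eq:apriori}, and $V\to\lambda/\delta$.
\end{proof}

\section{Nonlinear Drift Term: Convergence and Stability}\label{sec:drift}

\begin{proof}[Proof of Theorem~\ref{th:drift}]
Here $V=f(P)\le f(0)$. Existence follows from Schauder's theorem applied to $V\mapsto f(P)$, since $P$ is Lipschitz on bounded time intervals, uniformly in $V$. For the same reason, the compactness property stated at the start of Section~\ref{sec:prion} remains valid.

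\medskip\noindent{\bf First step: the mass is bounded.}
Choose $P_1>0$ with $\Lambda(f(P_1))<\mu$. Let $M$ be the maximum of $P$ on some interval $[0,t_1]$, attained at time $t$, and assume $M>P_1$. Let $s\ge0$ be the smallest time such that $P\ge P_1$ on $[s,t]$. By \eqref{eq:above}, $M\le C\|u(s)\|$. If $s>0$, then $P(s)=P_1$, and $\dot P\ge-\mu P$ gives for $\sigma\le s$
\[
P(\sigma)\le\min\bigl(M,P_1e^{\mu(s-\sigma)}\bigr)\le M^{3/4}P_1^{1/4}e^{\mu(s-\sigma)/4}.
\]
Then \eqref{eq:apriori} yields $\|u(s)\|\le\|u_0\|+CM^{3/4}$. In all cases $M\le C(\|u_0\|+M^{3/4})$, with $C$ independent of $t_1$. So $P$ is bounded in terms of $\|u_0\|$, and Lemma~\ref{lm:linear}(iii) applies.

\medskip\noindent{\bf Second step: solutions defined for all times.}
Let $u$ be a solution on $\R$ with relatively compact range and $\inf P>0$. Then $V=f(P)$ is bounded away from $0$. Define $V_\pm$ and $(V^\pm,u^\pm)$ as in Proposition~\ref{pr:liouville}. Since $f$ is strictly decreasing, $P^+$ has a minimum and $P^-$ a maximum at $t=0$. So $\dot P^\pm(0)=0$, and \eqref{eq:extreme} holds with equalities. As before, $V$ is constant and $u$ is a multiple of $\U_V$, with $\Lambda(V)=\Lambda(f(P))=\mu$. The last equation has exactly one solution $P>0$ if $\Lambda(f(0))>\mu$, and none otherwise.

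\medskip\noindent{\bf Third step: conclusion.}
If $\Lambda(f(0))>\mu$, choose $\e>0$ with $\Lambda(f(\e))>\mu$. By \eqref{eq:below}, no solution satisfies $0<P\le\e$ on a half-line. The second and third steps of the proof of Theorem~\ref{th:prion} now apply without change. If $\Lambda(f(0))\le\mu$, the second step above shows that $\liminf\|u\|=0$. Then \eqref{eq:above} with $W=f(0)$ gives $P\to0$, and \eqref{eq:apriori} gives $\|u\|\to0$.
\end{proof}

\section*{Conclusion and Perspectives}

Comparing hazard rates gives the global dynamics of the prion equation without exact solutions, closed moment equations or a Lyapunov functional. It applies to general polymerization rates in class (A), and to all powerlaws with $0\le\nu<1$ and $0<\gamma\le2$.

The results do not cover all coefficients, and the proof shows where each restriction enters. The condition $\delta\ge\mu$ is used for the extremal inequalities \eqref{eq:extreme}. For $\tau$ constant and $\beta$ linear it is not needed \cite{Pruss,Engler}, and we do not know whether it can be removed in the whole of (A) and (B). The value $\gamma=2$ is the limit of \eqref{eq:sign}, of Lemma~\ref{lm:convex} and of Corollary~\ref{co:gain}. The monotonicity of $\tau(x)/x$, which is essential in Lemma~\ref{lm:q}, excludes the sharply peaked rates considered in \cite{CL1}. The uniform distribution of fragments is used throughout. Finally, the argument gives no rate of convergence. Since Theorem~\ref{th:trap} holds for an arbitrary speed, it can be used for any other feedback law which implies \eqref{eq:extreme}.

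\end{document}
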